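\documentclass[11pt, nobibnotes, prl,amsmath]{revtex4}
\usepackage{amsmath, amssymb}

\begin{document}

\title{Short Proof that Four Unit Charges with a Tightly Bound Pair are
Unstable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gridnev and Greiner proved that four nonrelativistic unit charges
$(m_1^+, m_2^-, m_3^+, m_4^-)$ do not bind if $\mu_R \leq 0.067\mu_x$,
where $\mu_x$ is the reduced mass of the tighter neutral pair and $\mu_R$
is the Jacobi mass for the relative motion of the two pairs. We give a
short proof that needs only the spectrum of hydrogen and the inequalities
of Schwarz and Hardy. It covers the larger range $\mu_R \leq \mu_x/9$.
The instability of the hydrogen-antihydrogen molecule is a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Since cold antihydrogen became available in the laboratory
\cite{experiment}, it has been natural to ask whether it can form a
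molecule with ordinary hydrogen. For pure Coulomb forces, numerical
studies find that the system $(M^+, M^-, m^+, m^-)$ loses its binding
already near $M/m = 2.2$, see the reviews \cite{review,richard}. The
rigorous proof that H-$\overline{\text{H}}$ is unbound is due to Gridnev
and Greiner \cite{four}, who built on their work with W.~Greiner on three
charges \cite{three}. This Letter has two purposes: (i) to replace that
argument by a simpler, self-contained one, (ii) to enlarge the range of
masses to which it applies.

The mechanism is screening. A heavy neutral pair is small and hard to
excite, so it exerts little force on light particles. For charges
$(m_1^+, m_2^-, m_3^+, m_4^-)$ with finite masses, the relevant scales are
set by the Jacobi masses
\[
\mu_x = \frac{m_1 m_2}{m_1+m_2}, \qquad
\mu_y = \frac{m_3 m_4}{m_3+m_4}, \qquad
\mu_R = \frac{(m_1+m_2)(m_3+m_4)}{m_1+m_2+m_3+m_4}.
\]
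With $\hbar = 1$, the threshold for breakup into the atoms (1,2) and (3,4)
is $E_{th} = -(\mu_x+\mu_y)/2$. In \cite{four} the particles are labeled so
that this threshold is the lowest one and $\mu_x \geq \mu_y$. The theorem
proved there says that no bound state exists below or at $E_{th}$ if
$\mu_R/\mu_x \leq (13-2\sqrt{22})/54 \approx 0.067$. We shall prove, with
no assumption on the labeling, that
\begin{equation}\label{result}
\mu_R \leq \mu_x/9 \: \Longrightarrow \:
\langle \Psi | H | \Psi \rangle > E_{th} \|\Psi\|^2
\quad \text{for all } \Psi \neq 0,
\end{equation}
where $H$ is the Hamiltonian with the center of mass removed and $\Psi$ is
any state of finite kinetic energy. Thus the spectrum of $H$ has no point
below $E_{th}$, and $E_{th}$ is not an eigenvalue. For
H-$\overline{\text{H}}$ one has $\mu_R/\mu_x = 4m_e/(m_p+m_e) \approx
0.0022$, and for $p\mu^- e^+ e^-$ and $\mu^+\overline{p}e^+e^-$ the ratio
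is about $0.011$, so all three are unstable. For $(M^+, M^-, m^+, m^-)$,
Eq.~(\ref{result}) gives instability when $M/m \geq 35$, compared with
$M/m \geq 58.7$ in \cite{four}.

Both \cite{four} and the present proof start from the method of Thirring
and of Glaser {\em et al.} \cite{thirring,glaser} (see also Sec.~4.5 of
\cite{krikeb}) for a negative ion with a fixed nucleus. One projects on the
ground state of the atom and estimates the repulsion by the Schwarz
inequality. This works because the attraction of the extra particle
commutes with the projection. As pointed out in \cite{three}, the
commutation fails for finite masses and for four particles. The remedy in
\cite{three,four} is to cut off the positive part of the interaction. One
must then control the coupling between the ground and excited states by two
optimizations and compute an effective potential in two separate mass
regimes. The proof in \cite{four} also invokes a monotonicity theorem of
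Lieb and Simon \cite{monotone}.

None of these steps is needed here, because we restore the commutation. We
cut the Hamiltonian into two halves, one for each of the particles 3 and 4,
and in each half we measure the position of that particle from the member
of the pair (1,2) that {\em attracts} it. This produces a
mass-polarization term, which the one-line identity (\ref{boost}) removes.
The projection step that follows is Thirring's, and we give it in full.
Splitting the interaction in two and finishing with Hardy's inequality are
taken from \cite{four}. The identity (\ref{boost}) is in the spirit of the
convexity arguments of \cite{martin} and of the Hall--Post decompositions
\cite{hallpost}. A change of origin was used in a different way by Armour to
treat mass polarization in $e^+$H, see \cite{review}.

We now fix the notation. We write $x = |{\bf x}|$ and ${\bf p}_x =
-i\nabla_x$, and likewise for other vectors. Operator inequalities are
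understood as inequalities of quadratic forms on the Sobolev space $H^1$,
which is preserved by all the projections and changes of variables below.
Two textbook facts about operators in $L^2(\mathbb{R}^3)$ will be used
\cite{thirring,reed}. First, for $m, Z > 0$ the operator ${\bf p}^2/(2m) -
Z/r$ has the simple lowest eigenvalue $-mZ^2/2$, and the rest of its
spectrum lies in $[-mZ^2/8, \infty)$. For $m = Z = 1$ the normalized ground
state is $\phi_0(r) = \pi^{-1/2}e^{-r}$. Second, Hardy's inequality states
that $4{\bf p}^2 \geq 1/r^2$.

Multiplying all masses by a constant multiplies $H$ and $E_{th}$ by that
constant, up to a dilation, so we may set $\mu_x = 1$. Let $a =
m_2/(m_1+m_2)$ and $b = m_4/(m_3+m_4)$. The Jacobi coordinates are ${\bf x}
= {\bf r}_2 - {\bf r}_1$, ${\bf y} = {\bf r}_4 - {\bf r}_3$ and ${\bf R} =
{\bf r}_3 + b{\bf y} - {\bf r}_1 - a{\bf x}$. We put
\[
h({\bf p}) = \frac{{\bf p}^2}{2} - \frac1x + \frac12, \qquad
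W_3 = -\frac{1}{r_{23}} + \frac{1}{r_{13}}, \qquad
W_4 = -\frac{1}{r_{14}} + \frac{1}{r_{24}},
\]
where $r_{ik} = |{\bf r}_i - {\bf r}_k|$. The internal Hamiltonian ${\bf
p}_y^2/(2\mu_y) - 1/y$ of the pair (3,4) is at least $-\mu_y/2$, hence
\begin{equation}\label{ham}
H - E_{th} \geq h({\bf p}_x) + \frac{{\bf p}_R^2}{2\mu_R} + W_3 + W_4 .
\end{equation}
On the right ${\bf y}$ is only a parameter.

Everything follows from one three-body inequality. For every real $c$, on
functions of $({\bf x}, {\bf u}) \in \mathbb{R}^3 \times \mathbb{R}^3$,
\begin{equation}\label{main}
K_c \equiv h({\bf p}_x + c\,{\bf p}_u) + (4 + c^2)\,{\bf p}_u^2
- \frac{2}{u} + \frac{2}{|{\bf u} - {\bf x}|} \geq 0 .
\end{equation}
Let us first deduce Eq.~(\ref{result}) from it. Fix ${\bf y}$ and replace
${\bf R}$ by one of the two variables
\[
{\bf u} = {\bf r}_4 - {\bf r}_1 = {\bf R} + a{\bf x} + (1-b){\bf y}
\qquad \text{or} \qquad
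{\bf u} = {\bf r}_2 - {\bf r}_3 = -{\bf R} + (1-a){\bf x} + b{\bf y}.
\]
Both substitutions preserve volume. They turn ${\bf p}_R^2$ into ${\bf
p}_u^2$ and ${\bf p}_x$ into ${\bf p}_x + c\,{\bf p}_u$, with $c = a$ for the
first and $c = 1-a$ for the second. The potential $-1/u + 1/|{\bf u} - {\bf
x}|$ equals $W_4$ for the first and $W_3$ for the second. In the Jacobi
coordinates Eq.~(\ref{main}) therefore reads
\[
h({\bf p}_x) + (4 + a^2)\,{\bf p}_R^2 + 2W_4 \geq 0, \qquad
h({\bf p}_x) + \bigl(4 + (1-a)^2\bigr){\bf p}_R^2 + 2W_3 \geq 0 .
\]
We average these two inequalities, integrate over ${\bf y}$ and insert the
outcome in Eq.~(\ref{ham}):
\begin{equation}\label{final}
H - E_{th} \geq \left( \frac{1}{2\mu_R} - \frac92 + a(1-a) \right)
{\bf p}_R^2 .
\end{equation}
For $\mu_R \leq 1/9$ the bracket is at least $a(1-a) > 0$. Also $\|{\bf
p}_R \Psi\| > 0$ for $\Psi \neq 0$, since a square integrable function that
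does not depend on ${\bf R}$ vanishes. This gives Eq.~(\ref{result}).

It remains to prove Eq.~(\ref{main}). We write $\psi({\bf x}, {\bf u}) =
\phi_0(x) f({\bf u}) + \xi({\bf x}, {\bf u})$, where $f({\bf u}) = \int
d{\bf x}\, \phi_0 \psi$, so that $\xi$ is orthogonal to $\phi_0$ for each
${\bf u}$. The hydrogen spectrum gives $\langle \psi | h({\bf p}_x) | \psi
\rangle \geq \frac38 \|\xi\|^2$. Expanding the squares, one checks the
identity
\begin{equation}\label{boost}
h({\bf p}_x + c\,{\bf p}_u) + c^2 {\bf p}_u^2
= \tfrac23\, h({\bf p}_x) + \tfrac13\, h({\bf p}_x + 3c\,{\bf p}_u).
\end{equation}
The last term is nonnegative, because it is $\frac13 h({\bf p}_x)$ written
in the variables $({\bf x}, {\bf u} + 3c\,{\bf x})$. Consequently
\begin{equation}\label{gap}
\langle \psi | h({\bf p}_x + c\,{\bf p}_u) + c^2 {\bf p}_u^2 | \psi \rangle
\geq \tfrac14 \|\xi\|^2 .
\end{equation}

Next we estimate the repulsion. The mean of $|{\bf u} - {\bf x}|$ over the
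directions of ${\bf x}$ is
\[
\frac12 \int_{-1}^{1} dt\, \sqrt{u^2 + x^2 - 2uxt}
= \frac{(u+x)^3 - |u-x|^3}{6ux}
\leq \frac{(u+x)^3 - (u-x)^3}{6ux} = u + \frac{x^2}{3u}.
\]
Since $\int d{\bf x}\, x^2 \phi_0^2 = 3$, we have $\int d{\bf x}\, \phi_0^2
\,|{\bf u} - {\bf x}| \leq u + 1/u$. The Schwarz inequality, applied to the
integral defining $f$, now yields
\begin{equation}\label{rep}
|f({\bf u})|^2 \leq \left( u + \frac1u \right)
\int d{\bf x}\, \frac{|\psi({\bf x}, {\bf u})|^2}{|{\bf u} - {\bf x}|} .
\end{equation}

The remaining part of $K_c$ is $4{\bf p}_u^2 - 2/u$. It acts on ${\bf u}$
alone, so it has no matrix element between $\phi_0 f$ and $\xi$. Combining
this with Eqs.~(\ref{gap}) and (\ref{rep}), and using $2/u - 2/(u + 1/u) =
2/[u(1+u^2)]$, we arrive at
\begin{equation}\label{last}
\langle \psi | K_c | \psi \rangle \geq
\langle \xi | 4{\bf p}_u^2 - \frac2u + \frac14 | \xi \rangle
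+ \langle f | 4{\bf p}_u^2 - \frac{2}{u(1+u^2)} | f \rangle .
\end{equation}
The first term is nonnegative because the hydrogenic operator with $m =
1/8$ and $Z = 2$ has the ground state energy $-1/4$. The second is
nonnegative by Hardy's inequality, because $1 + u^2 \geq 2u$. This proves
Eq.~(\ref{main}), and with it Eq.~(\ref{result}).

We note in closing that Eq.~(\ref{final}) holds for all masses and gives
instability in the slightly wider range $\mu_R < \mu_x/[9 - 2a(1-a)]$. The
constant is not claimed to be optimal, and it remains far from the
numerically observed border of stability.

\end{document}
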